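\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\XX}{X}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Local isotropy of exceptional homogeneous varieties]{A short proof that rational isotropy
implies local isotropy for exceptional homogeneous varieties}
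\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular local ring containing an infinite field of characteristic
not $2$, with fraction field $K$. Panin and Petrov showed that, outside a short
list of cases, a projective homogeneous $R$-scheme of exceptional type has an
$R$-point as soon as it has a $K$-point. We give a short proof that needs
neither purity for central extensions nor the classification of Tits indices.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Panin and Petrov \cite{PaPe}.

\begin{thm}\label{thm:main}
Let $R$ be a regular local ring containing an infinite field of characteristic
not $2$, and let $K$ be its fraction field. Take a split simple group $G$ of type
$G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, a parabolic subgroup $P\subset G$ and a class
$\xi\in\HH^1(R,G)$, and put $X={}_\xi(G/P)$. Exclude the subgroups $P_7$, $P_8$,
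$P_{7,8}$ in type $E_8$, the subgroup $P_7$ in type $E_7$, and the subgroup $P_1$
of the adjoint group of type $E_7$. If $X$ has a $K$-point, then it has an $R$-point.
\end{thm}

Simple roots $\alpha_j$ and fundamental weights $\omega_j$ are numbered as in
\cite{Bu}, and $P_\Theta$ is the standard parabolic subgroup whose Levi subgroup
has the simple roots $\alpha_j$, $j\notin\Theta$. The assumption on $R$ is that of
the journal version of \cite{PaPe}; it covers both classes of rings in the preprint version.

The outline of the argument comes from \cite{PaPe}: reduce $\xi_K$ to a Levi
subgroup $L$, extend the $L$-torsor to $R$, and compare the result with $\xi$ by
the Grothendieck--Serre conjecture. So do the two deep inputs,
Theorems~\ref{thm:quad} and~\ref{thm:gs} below. What changes is the extension
step, which takes up most of \cite{PaPe}. There it is carried out along the list of Tits
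indices, by a purity theorem for central extensions; this rests on two results
about flat cohomology, on Nisnevich's theorem over discrete valuation rings, and,
in the applications, on purity for the Brauer group. We use none of these.
In the adjoint group the center of $L$ is a split torus, so by Hilbert's
Theorem~90 it is enough to extend the simple factors of the twisted Levi subgroup,
one at a time and merely as groups. Factors of type $A$ extend because $\xi$ already
provides their Brauer classes over $R$. The other factors are given by bilinear forms.

\section{Good reduction of some adjoint groups}

From now on $R$ and $K$ are as in Theorem~\ref{thm:main}, and $\mm$ is the maximal
ideal of $R$. A semisimple $K$-group has \emph{good reduction} if it is isomorphic
to the generic fiber of a semisimple $R$-group scheme, called a \emph{model}.
An open subscheme of $\Spec R$ is \emph{big} if it contains all primes of height at
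most $1$. Cohomology is \'etale, quotients of groups are fppf, and a left subscript
denotes twisting by a torsor.

The first lemma is a version of a known consequence of DeMeyer's work \cite{DeM};
compare \cite[\S2]{PaPe} and \cite[\S3.3]{AW}.

\begin{lem}\label{lem:azumaya}
Let $A$ be an Azumaya $R$-algebra and $N$ a nonzero finitely generated left
$A_K$-module. Then the automorphism group of the algebra $\End_{A_K}(N)$ has good reduction.
\end{lem}
\begin{proof}
Choose a finitely generated $A$-submodule of $N$ that spans $N$ over $K$. It has a
finite resolution by finitely generated projective $A$-modules, because $R$ is
regular and an $A$-module that is projective over $R$ is projective over $A$
\cite[Ch.~II, Prop.~2.3]{DI}. Let $Q_0$ and $Q_1$ be the sums of the even and of
the odd terms. Then
$$
\rk_RQ_0-\rk_RQ_1=\dim_KN>0.
$$
Since $A/\mm A$ is simple, the module $Q_0/\mm Q_0$ maps onto $Q_1/\mm Q_1$. Lift
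this surjection to a map $Q_0\to Q_1$, which is onto by Nakayama's lemma. Its kernel
$Q$ is a projective $A$-module of $R$-rank $\dim_KN$. Since $A_K$ is simple,
$Q_K\cong N$. The commutant $\End_A(Q)$ of $A$ in $\End_R(Q)$ is an Azumaya algebra
\cite[Ch.~II, Thm.~4.3]{DI}, and its automorphism group is a model.
\end{proof}

For the other classical groups we need purity for quadratic spaces, due to Panin
and Pimenov \cite[Cor.~3.1]{PaPi}.

\begin{thm}\label{thm:quad}
If a quadratic space over $K$ extends to a quadratic space over $R_\pp$ for every
prime $\pp$ of height $1$, then it extends to a quadratic space over $R$.
\end{thm}

As in \cite{PaPe}, the factoriality of $R$ disposes of similarity factors.

\begin{lem}\label{lem:form}
Let $U\subset\Spec R$ be big, and let $b$ be a nondegenerate symmetric or alternating
form on a vector bundle of rank at least $3$ over $U$, with values in a line bundle.
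Then the identity component of the group of projective similitudes of $b_K$ has good reduction.
\end{lem}
\begin{proof}
Since $R$ is factorial, $\Pic U=0$, and we may assume that $b$ takes values in
$\mathcal O_U$. Then $b_K$ extends to a nondegenerate form $b'$ of the same kind over
$R$. In the symmetric case this is Theorem~\ref{thm:quad}, and in the alternating
case $b_K$ is hyperbolic. The group $\PGO^+(b')$, respectively $\PGSp(b')$, is a model.
\end{proof}

\begin{lem}\label{lem:torsor}
Let $H$ be a split adjoint semisimple group and $\eta\in\HH^1(K,H)$. If ${}_\eta H$
has good reduction, then $\eta$ comes from $\HH^1(R,H)$.
\end{lem}
\begin{proof}
A model $\mathcal H$ is a form of $H$, since $\Spec R$ is connected. So
$E=\Isom(H,\mathcal H)$ is an $\Aut(H)$-torsor. The group $\Aut(H)/H$ is finite and
constant \cite[Exp.~XXIV, Thm.~1.3]{SGA}, hence $E/H$ is finite \'etale over $R$.
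The torsor $E_K$ is induced from $\eta$, so $\eta$ is the class of the fiber of
$E\to E/H$ over some $K$-point. As $R$ is normal, this point extends to an $R$-point.
The fiber over the latter is an $H$-torsor extending $\eta$.
\end{proof}

\section{Proof of the Main Theorem}

We may assume that $P\ne G$ and that $P$ is standard with respect to a split maximal
torus $T$. Let $L\supset T$ be its Levi subgroup, $Z$ the center of $L$, and $I$ the
Dynkin diagram of $L$, regarded as a subset of that of $G$. Then
$$
H=L/Z=\prod_JH_J,
$$
where $J$ runs over the connected components of $I$ and $H_J$ is the split adjoint
group of type $J$.

Fix a $K$-point of $X$. Since $X$ is projective and $R$ is normal, it extends to a
section over a big open subscheme $U$. This section is a reduction of $\xi_U$ to $P$.
Pushing it along the projection $P\to L$, we get a class $\zeta\in\HH^1(U,L)$.
The inclusion $L\subset P$ and the projection induce mutually inverse bijections on
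$\HH^1(K,-)$ \cite[Exp.~XXVI, Cor.~2.3]{SGA}. Therefore
\begin{equation}\label{eq:levi}\tag{*}
\zeta_K\mapsto\xi_K\quad\text{under}\quad\HH^1(K,L)\to\HH^1(K,G).
\end{equation}

Our second input is the Grothendieck--Serre conjecture, proved for our $R$ by Fedorov
and Panin \cite[Thm.~1]{FP}. They state that the map below has trivial kernel;
injectivity follows by twisting.

\begin{thm}\label{thm:gs}
For every reductive $R$-group scheme $\mathcal G$ the map
$\HH^1(R,\mathcal G)\to\HH^1(K,\mathcal G)$ is injective.
\end{thm}

The next lemma is in the spirit of the description of an isotropic group by its
anisotropic kernel, due to Tits \cite{Ti66} over fields and to Petrov and Stavrova
\cite{PS} over semilocal rings.

\begin{lem}\label{lem:main}
If all the groups ${}_{\zeta_K}H_J$ have good reduction, then $X(R)\ne\emptyset$.
\end{lem}
\begin{proof}
Passing to the adjoint group of $G$ changes neither $X$ nor the groups
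${}_{\zeta_K}H_J$, so assume that $G$ is adjoint. Then the simple roots form a basis
of $\XX^*(T)$, and $Z=\bigcap_{j\in I}\ker\alpha_j$ is a split torus.

By Lemma~\ref{lem:torsor} the image of $\zeta_K$ in $\HH^1(K,H)$ extends to a class
$\eta'\in\HH^1(R,H)$. The obstruction to lifting $\eta'$ to $L$ lies in $\HH^2(R,Z)$
and vanishes over $K$. It is zero, because $\HH^2(R,\Gm)\to\HH^2(K,\Gm)$ is injective
for a regular domain $R$ \cite[Cor.~1.8]{Gr}. Let $\zeta'\in\HH^1(R,L)$ be a lift.
The fibers of $\HH^1(K,L)\to\HH^1(K,H)$ are orbits of the group $\HH^1(K,Z)$, which
is trivial by Hilbert's Theorem~90. Hence $\zeta'_K=\zeta_K$.

By \eqref{eq:levi} the image of $\zeta'$ in $\HH^1(R,G)$ agrees with $\xi$ over $K$,
so it equals $\xi$ by Theorem~\ref{thm:gs}. Thus $\xi$ reduces to $L\subset P$, and
$X(R)\ne\emptyset$.
\end{proof}

Suppose that $J$ is of classical type. Identify the simply connected cover of $H_J$
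with $\SL(W)$, $\Spin(W,b)$ or $\Sp(W,b)$, so that $H_J\subset\PGL(W)$ is $\PGL(W)$,
$\PGO^+(W,b)$ or $\PGSp(W,b)$. The highest weight of $W$ is the fundamental weight at
the first vertex $i$ of $J$ in the standard numbering of its type. In types $A_n$ and
$D_4$ we are free to take any end vertex as $i$. Call a character
$\lambda\in\XX^*(T)$ \emph{adapted} to $J$ if
$$
\langle\lambda,\alpha_i^\vee\rangle=1
\quad\text{and}\quad
\langle\lambda,\alpha_j^\vee\rangle=0\ \text{ for all }j\in I\setminus\{i\}.
$$
If $G$ is simply connected, then $\omega_i$ is adapted to $J$.

\begin{lem}\label{lem:lift}
If $\lambda$ is adapted to $J$, then the map $L\to H_J\subset\PGL(W)$ lifts to a
representation $L\to\GL(W)$ in which $Z$ acts through $\lambda$.
\end{lem}
\begin{proof}
Let $S$ be the radical of $L$ and $\widetilde H$ the simply connected cover of $H$,
so that we have a central isogeny $S\times\widetilde H\to L$. Let $S$ act on $W$
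through $\lambda$, and $\widetilde H$ through its factor of index $J$. Since $\lambda$
is adapted, the highest weight of this representation is the pullback of $\lambda$.
The other weights differ from it by sums of roots, so the center of
$S\times\widetilde H$ acts through $\lambda$. In particular, the kernel of the isogeny
acts trivially, and the representation descends to $L$.
\end{proof}

The algebra $A$ in the following proof is a Tits algebra of ${}_\xi G$; see \cite{Ti71,PS}.

\begin{lem}\label{lem:A}
If $J$ is of type $A$, then ${}_{\zeta_K}H_J$ has good reduction.
\end{lem}
\begin{proof}
Let $\widetilde G\to G$ be the simply connected cover, $\mu$ its kernel, and
$\widetilde L$ the preimage of $L$. Lemma~\ref{lem:lift}, applied to $\widetilde G$ and
$\omega_i$, makes $W$ a representation of $\widetilde L$. Let $V$ be the Weyl module of
$\widetilde G$ with highest weight $\omega_i$. The group $\mu$ acts on both $V$ and $W$
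through $\omega_i$. Hence $G$ acts on the algebra $\End(V)$, and $L$ acts compatibly on
the $\End(V)$-module $V\otimes W^*$.

The algebra $A={}_\xi\End(V)$ is an Azumaya algebra over $R$. By \eqref{eq:levi} the
space $N={}_{\zeta_K}(V\otimes W^*)$ is an $A_K$-module. Twisting the $L$-equivariant
isomorphism $\End_{\End(V)}(V\otimes W^*)\cong\End(W^*)$, we obtain
$$
\End_{A_K}(N)\cong{}_{\zeta_K}\End(W^*).
$$
The automorphism group of this algebra is ${}_{\zeta_K}H_J$, so Lemma~\ref{lem:azumaya} applies.
\end{proof}

\begin{lem}\label{lem:BCD}
If $J$ is of type $B$, $C$ or $D$ and admits an adapted character, then
${}_{\zeta_K}H_J$ has good reduction.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lift} the group $L$ acts on $W$, and it acts by similitudes of $b$
because its image in $\PGL(W)$ is $H_J$. Twisting by $\zeta$ turns $b$ into a
nondegenerate form on a vector bundle over $U$, with values in the line bundle given
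by the multiplier. The identity component of the group of projective similitudes of
its generic fiber is ${}_{\zeta_K}H_J$, so Lemma~\ref{lem:form} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proper subdiagram $I$ has a component of exceptional type only if $G$ is of type
$E_7$ or $E_8$ and $I\supset\{1,\dots,6\}$. These are the excluded subgroups $P_7$ in
type $E_7$ and $P_7$, $P_8$, $P_{7,8}$ in type $E_8$. So all components are classical.
By Lemmas~\ref{lem:main}, \ref{lem:A} and~\ref{lem:BCD} it remains to find an adapted
character for each component $J$ of type $B$, $C$ or $D$. If $G$ is simply connected,
take $\omega_i$.

Otherwise $G$ is adjoint of type $E_6$ or $E_7$, the group $\XX^*(T)$ is the root
lattice, and $J$ is of type $D_m$, $m\ge4$. The diagram of $G$ is the chain
$1,3,4,5,6$ (followed by $7$ in type $E_7$) with $2$ attached to $4$. The case
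$J=\{2,\dots,7\}$ is the excluded subgroup $P_1$, and three cases are left.

\medskip
\begin{center}
\begin{tabular}{c|c|c}
$J$&$i$&$\lambda$\\\hline
$\{2,3,4,5\}$&$3$&$\omega_3-2\omega_1$\\
$\{1,2,3,4,5\}$&$1$&$\omega_1+\omega_6$\\
$\{2,3,4,5,6\}$&$6$&$\omega_1+\omega_6$
\end{tabular}
\end{center}
\medskip

\noindent
A vertex outside $J$ and adjacent to it is not in $I$. Thus $1\notin I$ in the first
and third rows, and $6\notin I$ in the second, which gives the required pairings.
Finally, these weights lie in the root lattice: $\omega_3-2\omega_1=-\alpha_1$, and
$\omega_1+\omega_6$ has coordinates $(2,2,3,4,3,2)$ in type $E_6$ and
$(4,5,7,10,8,6,3)$ in type $E_7$ in the basis of simple roots.
\end{proof}

\begin{rem*}
Apart from Theorems~\ref{thm:quad} and~\ref{thm:gs}, the proof uses only that $R$ is a
regular local ring in which $2$ is invertible. The recent preprints \cite[Cor.~1.5]{PG}
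and \cite[Thm.~1.3]{Liu} extend these two theorems to unramified regular local rings of
mixed characteristic $(0,p)$, $p\ne2$. Granting their results, the same proof gives
Theorem~\ref{thm:main} for those rings as well.
\end{rem*}

\end{document}
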